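\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\spl}{\mathsf{s}}
\renewcommand{\sl}{\fk{sl}}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\BU}{BU}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\KR}{KR}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
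\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Kos}{Kos}

\title{The loop product in link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang showed that the stable $k$-colored $\sl(N)$ homology of $T(2,\infty)$ and the homology of the free loop space of $\Gr(k,N)$ are the same abelian group. We prove that they are the same ring, where loop homology carries the Chas--Sullivan product, for all $k$ and $N$ and all coefficients in which $2$ is invertible. The $\U(N)$-equivariant rings agree over the integers, up to completion. The nonequivariant statement is false modulo $2$.
\end{abstract}

\section{Introduction}

Wang \cite{Wang26} discovered that the stable $k$-colored $\sl(N)$ homology of $T(2,\infty)$ is isomorphic, as an abelian group, to the homology of the free loop space of the Grassmannian $\Gr(k,N)$. He computed the two groups separately and asked for an explanation. Each of them is a ring. The first is the endomorphism algebra of a categorified projector, and the second carries the loop product of Chas and Sullivan \cite{CS}. In this paper we compare the products. We start with $k=1$ and $N=2$, which shows what to expect and also what can go wrong.

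For a closed oriented manifold $B$, write $\HH_*(LB)=H_{*+\dim B}(LB)$. Cohen, Jones and Yan \cite{CJY} proved that
\[
\HH_*(LS^2)\cong \big(\Z[a,v]\otimes\Lambda[b]\big)/(a^2,\,ab,\,2av).
\]
The stable Khovanov homology of $T(2,\infty)$ has the same presentation, with $a,v,b$ in bidegrees $q^2$, $t^{-2}q^4$, $t^{-3}q^8$. The relation $b^2=0$ is forced by the bigrading. Both rings are the homology of $\Z[a,v]/(a^2)\otimes\Lambda[\xi]$ with $d\xi=2av$, where $b=a\xi$. Modulo $2$ the element $\xi$ becomes a cycle, and the two theories square it differently. In loop homology its square can serve as the generator $v$. In Khovanov homology $\xi$ has bidegree $t^{-3}q^6$, so it cannot.

\begin{obs}
The stable Khovanov homology of $T(2,\infty)$ and the loop homology of $S^2$ are isomorphic rings over $\Z$, but not over $\F_2$.
\end{obs}

For $k>1$ there are many odd classes, and the gradings no longer determine the products. To state the general result, fix $0<k<N$ and put $l=N-k$. We use the following objects.
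\begin{itemize}[noitemsep]
\item The rings $R=H^*(\BU(N))$ and $A=H^*(\BU(k)\times\BU(l))$, whose grading we call the $q$-grading.
\item The monic polynomials $f,g\in A[x]$, of degrees $k$ and $l$, whose roots are the Chern roots of the two factors. Their product lies in $R[x]$.
\item The $A$-module $M=q^4A[x]/(f,g)$, where $x$ has degree $2$, and its symmetric algebra $S=\Sym_A(M)$. We say that $\Sym^w_A(M)$ has \emph{weight} $w$.
\end{itemize}
For a commutative ring $\Bbbk$, the algebra $\Tor^R(S,\Bbbk)$ is graded by weight, homological degree and $q$-degree. It is the homology of
\[
H^*(\Gr(k,N);\Bbbk)[u_1,\ldots,u_N]\otimes\Lambda[\xi_1,\ldots,\xi_N],
\]
where the vector $d\xi$ is the Sylvester matrix of $f$ and $g$ applied to the vector $u$. To a class of weight $w$, homological degree $s$ and $q$-degree $j$ we assign the \emph{link bidegree} $t^{-2w-s}q^j$ and the \emph{loop degree} $(2N+2)w+s-j$. Let $\widehat S$ be the completion of $S$ at the augmentation ideal of $R$, formed separately in each loop degree.

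\begin{thm}\label{thm:main}
Let $0<k<N$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $2$ is invertible in $\Bbbk$, there are isomorphisms of $\Bbbk$-algebras
\[
\KR_{k,N}(T(2,\infty);\Bbbk)\;\cong\;\Tor^R(S,\Bbbk)\;\cong\;\HH_*(L\Gr(k,N);\Bbbk).
\]
The first respects the link bidegree and the second respects the loop degree. For arbitrary $\Bbbk$, including $\Z$, there are such isomorphisms of $S$-modules.
\item With integer coefficients, the $\U(N)$-equivariant theories are the $R$-algebras
\[
\KR^{\U(N)}_{k,N}(T(2,\infty))\cong S,\qquad \HH^{\U(N)}_*(L\Gr(k,N))\cong\widehat S.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The statement about modules recovers Wang's coincidence of groups, without closed geodesics. The loop degree is $2Nw$ minus the sum of the two link degrees, which accounts for the period $2N$ in \cite[Remark 1.3]{Wang26}. In our proof this number enters through the dimension of Bott's generating variety $\C\mathbf{P}^{N-1}\subset\Omega\U(N)$.
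\end{rem}

Both rings come from $\E_2$-algebras, so both also have Gerstenhaber brackets. The theorem is sharp in two respects.

\begin{prop}\label{prop:sharp}
The rings $\KR_{1,2}(T(2,\infty);\F_2)$ and $\HH_*(LS^2;\F_2)$ are not isomorphic, even without their gradings. For any $0<k<N$, no isomorphism $\KR_{k,N}(T(2,\infty);\Q)\cong\HH_*(L\Gr(k,N);\Q)$ preserves the brackets.
\end{prop}

We do not know whether the nonequivariant rings are isomorphic over $\Z$ for every $k$. Our isomorphism is also algebraic: it is not induced by a geometric map.

Koszul models for the stable homology of torus knots go back to the conjectures of Gorsky--Oblomkov--Rasmussen \cite{GOR} and, for higher colors, Gorsky--Gukov--Sto\v{s}i\'c \cite{GGS}. For $k=1$, Ballinger--Gorsky--Hogancamp--Wang \cite{BGHW} found the predicted complex in a multiplicative spectral sequence. Rational loop homology is classically computed by Hochschild cohomology \cite{CJ,FT}. The model for our passage from equivariant to ordinary rings is Franz's theorem \cite{Franz} that $H^*(G/H)$ is a torsion product as a ring when $2$ is invertible. We need a version for algebras that are only $\E_2$, and we prove it by a different argument.

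Section~\ref{sec:loop} computes the equivariant loop homology ring. Section~\ref{sec:link} computes the equivariant link homology ring and proves Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}. The algebraic result that removes the equivariance is proved in Appendix~\ref{sec:app}. We use the language of \cite{Lurie} for $\E_n$-algebras, and tensor products of complexes are derived.

\section{The loop product of the Grassmannian}\label{sec:loop}

We first record the property of $S$ that is used on both sides. The module $M$ has a presentation with $N$ generators and $N$ relations, given by the Sylvester map
\begin{equation}\label{eq:sylvester}
A[x]/(f)\oplus A[x]/(g)\longrightarrow A[x]/(fg),\qquad (a,b)\mapsto ag+bf .
\end{equation}

\begin{lem}\label{lem:regular}
For any homogeneous presentation $A^N\to A^N\to M\to 0$, the $N$ linear forms that generate the kernel of $A[u_1,\ldots,u_N]\to S$ are a regular sequence. Consequently $S$ is the quotient of a polynomial ring over $R$ by a regular sequence.
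\end{lem}
\begin{proof}
Work first over a field. The fiber of $\operatorname{Spec}S\to\operatorname{Spec}A$ over a pair $(f,g)$ is a vector space of dimension $r=\deg\gcd(f,g)$. The pairs with a given value of $r$ form a set of dimension $N-r$. So $S$ has dimension $N$. The forms are homogeneous for a positive grading on a polynomial ring in $2N$ variables, so they are a regular sequence. As this holds over every field, it holds over $\Z$. For the last claim, note that $A$ is the quotient of $R\otimes A$ by the regular sequence $c_i\otimes1-1\otimes c_i$, where the $c_i$ are the Chern classes.
\end{proof}

Put $G=\U(N)$, $J=\U(k)\times\U(l)$ and $\Gr=G/J$. Let $\cl L$ be the Hochschild cochain complex of $C_*(\Omega\Gr)$, that is, the endomorphisms of the identity functor on local systems of complexes over $\Gr$. It is an $\E_2$-algebra with an action of $G$. As an associative algebra, it is the complex of sections of the local system $p\mapsto C_*(\Omega_p\Gr)$. The homology of $\cl L\otimes\Bbbk$ is the ring $\HH_*(L\Gr;\Bbbk)$ with the loop product \cite{CJ,GS,Malm}.

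Equivariant loop homology is the homology of the homotopy fixed points $\cl L^{hG}$. This is an $\E_2$-algebra over $\cl R=C^*(\mathrm BG)$, and as an associative algebra it is $C_*(\Omega\Gr)^{hJ}$. Since $G$ is connected, the local system $C^*(G)$ on $\mathrm BG$ is a finite extension of trivial ones. Its fixed points are $\Z$, and the fixed points of $\cl L\otimes C^*(G)$ are $\cl L$. Hence the natural algebra map is an equivalence
\begin{equation}\label{eq:forget}
\cl L^{hG}\otimes_{\cl R}\Z\simeq\cl L .
\end{equation}

\begin{prop}\label{prop:loop}
There is an isomorphism of $R$-algebras $H^*(\cl L^{hG})\cong\widehat S$ that respects the loop degree. The map $S\to\widehat S$ induces an isomorphism on $\Tor^R(-,\Z)$.
\end{prop}
\begin{proof}
Let $V$ be one of the representations $\C^k,\C^l,\C^N$ of $J$, and let $\chi$ be the corresponding polynomial $f$, $g$ or $fg$. Then $H^*_J(\mathbf PV)=A[x]/(\chi)$, and the cohomology of $C_*(\mathbf PV)^{hJ}$ is the $A$-linear dual $F_V$ of this module. Sending a line to the loop that rotates it once defines an equivariant map $\mathbf PV\to\Omega\U(V)$. We obtain $A$-linear maps
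\[
\gamma\colon F_V\to H^*\big(C_*(\Omega\U(V))^{hJ}\big),\qquad \bar\gamma(\lambda)=\gamma(\lambda)-\lambda(1).
\]
They are compatible with the inclusions of $\C^k$ and $\C^l$ in $\C^N$, and the augmentation kills $\bar\gamma(\lambda)$. Let $b_0,b_1,\ldots$ be the images under $\gamma$ of the basis dual to $1,x,x^2,\ldots$. By Bott \cite{Bott}, their nonequivariant reductions give $H_*(\Omega\U(V))=\Z[b_0^{\pm1},b_1,\ldots,b_{\dim V-1}]$. The homotopy fixed point spectral sequence is therefore concentrated in even degrees. It shows that $\bar\gamma$ identifies $H^*(C_*(\Omega G)^{hJ})$ with the degreewise completion of $\Sym_A(F_{\C^N})[b_0^{-1}]$ at the augmentation ideal of $A$. This description is well known; compare \cite{BFM}.

The map $\Omega G\to\Omega\Gr$ is a principal $\Omega J$-fibration with connected base. Hence, equivariantly,
\[
C_*(\Omega\Gr)\simeq C_*(\Omega G)\otimes_{C_*(\Omega J)}\Z .
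\]
Let $z_1,\ldots,z_N\in H^*(C_*(\Omega J)^{hJ})$ be the images under $\bar\gamma$ of the dual bases of $F_{\C^k}$ and $F_{\C^l}$. Since $C_*(\Omega J)$ is an $\E_2$-algebra, we may tensor the cones of the $z_i$ over it. The augmentation extends over each cone, and therefore over their tensor product. The resulting map to $\Z$ is an equivalence, because nonequivariantly the $z_i$ are a regular sequence that generates the augmentation ideal. So $C_*(\Omega\Gr)^{hJ}$ is obtained from $C_*(\Omega G)^{hJ}$ by taking the cones of $z_1,\ldots,z_N$ in succession.

The residue pairing $(a,b)\mapsto\operatorname{Res}(ab\,dx/\chi)$ identifies $F_V$ with $A[x]/(\chi)$. It turns $F_{\C^k}\oplus F_{\C^l}\to F_{\C^N}$ into the map \eqref{eq:sylvester}. By Lemma~\ref{lem:regular}, the $z_i$ are a regular sequence in $\Sym_A(F_{\C^N})$ with quotient $S$. Localization and degreewise completion are exact on finitely generated graded modules, so $H^*(C_*(\Omega\Gr)^{hJ})$ is the completion of $S[b_0^{-1}]$. It is so as a ring, since $\Omega G\to\Omega\Gr$ is multiplicative. In $S$ we have $b_0\equiv1$ modulo the augmentation ideal of $A$, and $A$ is finite over $R$. So this completion is $\widehat S$. The element $1\in M$ corresponds to $b_{N-1}$, of degree $2N-2$, which is its loop degree.

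Finally, $\Tor^R(S,\Z)$ is the homology of the Koszul complex of the Chern classes on $S$. It is finitely generated over $S$ and killed by the Chern classes, so completion does not change it.
\end{proof}

\section{The endomorphism ring of the two-strand projector}\label{sec:link}

We work with singular Bott--Samelson bimodules over $\Z$, drawn as webs. Juxtaposition denotes composition from right to left, and $\otimes$ places webs side by side. Bimodule maps are the same as foams between these webs \cite{Wed,BPRW,KRW}. This identification is valid over $\Z$, since on both sides adjunction and the square switch isomorphisms reduce it to identity webs \cite{QR2}. So there is a monoidal $2$-functor $\Gamma$ to $\U(N)$-equivariant $\sl(N)$ foams \cite{QR,RW}. It kills every web with a label greater than $N$.

Our complexes are bounded above, and their terms may be infinite sums of webs. A complex $X$ \emph{lies in degrees $\le c$} if $\Hom(Y,X)$ has no cohomology above degree $c$ for any web $Y$. If this holds for every $c$, then $X\simeq0$. We write $\doteq$ for homotopy equivalence up to a shift in $q$.

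For strands labeled $a$ and $b$, with $d=\min(a,b)$, the positive crossing is the Rickard complex
\[
\sigma=\big(t^{-d}q^dW_d\to\cdots\to t^{-1}qW_1\to W_0\big).
\]
Here $W_r$ is the ladder that passes through the labels $(d-r,\,a+b-d+r)$. The inverse of $\sigma$ has the same webs in the opposite order, with $W_0$ in degree $0$. The renormalized crossings $\beta=t^dq^{-d}\sigma$ satisfy the braid relations, slide past vertices, and are absorbed by merges and splits, with no shift in $t$ \cite{QR,Wang22}.

On strands labeled $(k,k)$ we have $W_0=\one$. Let $P_k$ be the colimit of the powers $\sigma^j$ along the inclusion $\one\to\sigma$. By a \emph{rung} we mean one of the elementary webs between $(k,k)$ and $(k\pm1,k\mp1)$. The next lemma collects standard properties of $P_k$; compare \cite{Cautis}. The reflections of its statements also hold.

\begin{lem}\label{lem:projector}
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
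\item The cone of $\sigma^j\to P_k$ lies in degrees $\le -j-1$.
\item If $V\sigma\doteq V$, then $V\to VP_k$ is an equivalence.
\item If a web $Z$ with source $(k,k)$ has a label greater than $k$, then $ZP_k\simeq0$.
\item Every web from $(k,k)$ to $(k,k)$ is a summand of a sum of shifts of $\one$ and of webs with a label $k+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Sliding $\beta$ past a rung changes the labels of the crossing from $(k,k)$ to $(k\pm1,k\mp1)$, which lowers $d$ by one. So the composite of $\sigma^j$ with a rung lies in degrees $\le-j$, and $P_k$ kills rungs. For $r>0$, the web $W_r$ is a summand of a web that begins and ends with a rung. This proves (i). In (ii), $V\rho\doteq V\sigma^j\rho$ for every rung $\rho$ and every $j$, so $V\rho\simeq0$, and the claim follows.

Present a web with source $(k,k)$ as a ladder with source $(k,k,0,\ldots,0)$. By the square switch relations, it is a summand of a sum of ladders in which every step toward the first upright precedes every step away from it. A nonzero ladder of this kind either begins with the rung to $(k+1,k-1)$ or has only steps away from the first upright. In the second case it is the identity if its target is $(k,k)$, which proves (iv). The second case cannot occur if the first label of the target exceeds $k$. For (iii), cut $Z$ at the large label and move that strand to the first position by an invertible braid.
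\end{proof}

It follows that $P_k$ is the unit of the monoidal category of complexes that kill rungs on both sides, and that $\End(P_k)\simeq\Hom(\one,P_k)$. Put
\[
D_k=H^*\End(P_k),\qquad \cl K=\End(\Gamma P_k).
\]
The ring $D_k$ is graded commutative, and $\cl K$ is an $\E_2$-algebra over $R$. With the normalization of \cite{Wang26}, the cohomology of $\cl K\otimes_R\Bbbk$ is $\KR_{k,N}(T(2,\infty);\Bbbk)$, and the cohomology of $\cl K$ is its equivariant version. The product is composition.

We will express $\cl K$ through $D_k$, $D_l$ and $D_N$, just as $H^*(\Gr(k,N))$ is expressed through the cohomology rings of $\BU(k)$, $\BU(l)$ and $\BU(N)$. Let $\spl\colon N\to(k,l)$ be the split, and let $\beta_i$ denote the crossing of the $i$th and $(i+1)$th strands. Define
\[
m=\beta_2(\spl\otimes\spl)\colon (N,N)\to(k,l,k,l)\to(k,k,l,l),\qquad Q=P_k\otimes P_l .
\]

\begin{lem}\label{lem:mackey}
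For complexes $X$ on $(k,k)$ and $Y$ on $(l,l)$, composition with $m$ gives a quasi-isomorphism
\[
\Hom(\one,X\otimes Y)\to\Hom(m,(X\otimes Y)m).
\]
\end{lem}
\begin{proof}
We may assume that $X$ and $Y$ are webs. Let $O=\Z[x_1,\ldots,x_{2N}]$. Let $O'$ and $O''$ be its invariants under $\fk S'=\fk S_k\times\fk S_l\times\fk S_k\times\fk S_l$ and $\fk S''=\fk S_N\times\fk S_N$. By adjunction, the cone of our map is a shift of $\Hom(\beta_2Z,(X\otimes Y)\beta_2)$, where $Z$ is the cone of the multiplication $O'\otimes_{O''}O'\to O'$. Let a superscript $\circ$ denote the splitting of all boundary strands into strands labeled $1$. Up to a shift, our cone is a summand of
\begin{equation}\label{eq:thin}
\Hom\big(T_\pi Z^\circ,(X\otimes Y)^\circ T_\pi\big).
\end{equation}
Here $T_u$ is the complex of the positive permutation braid of $u\in\fk S_{2N}$, and $\pi$ is the permutation of length $kl$ obtained by cabling $\beta_2$.

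Write $B_i$ for the Bott--Samelson bimodule of a simple transposition $s_i$. We use the following fact, for which compare \cite{LW}:
\[
(*)\qquad \Hom(T_u,B_{i_1}\cdots B_{i_r})\text{ is acyclic unless $u$ is the product of a subword of }s_{i_1}\cdots s_{i_r}.
\]
For $r=0$, this is the vanishing of $\Hom(\one,-)$ on a negative Markov stabilization. For the inductive step, move $B_{i_r}$ across by adjunction, and note that $T_uB_i$ is built from shifts of $T_u$ and $T_{us_i}$.

The complex $Z^\circ$ is the cone of $O\otimes_{O''}O\to O\otimes_{O'}O$. It lies in the thick subcategory generated by the shifts of the $T_v$ with $v\in\fk S''$. By $(*)$, there are no nonzero morphisms from those with $v\notin\fk S'$ to those with $v\in\fk S'$. There are none from $Z^\circ$ to the latter either. Indeed, $O'$ acts centrally on each of their terms $B$, so both terms of $Z^\circ$ have $\Hom(-,B)=B$. Hence $Z^\circ$ lies in the thick subcategory generated by the shifts of the $T_v$ with $v\in\fk S''\setminus\fk S'$.

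Call a crossing \emph{mixed} if exactly one of its strands ends among the first $2k$ positions. For $v\in\fk S''\setminus\fk S'$ we have $T_\pi T_v=T_{\pi v}$, and this braid has more than $kl$ mixed crossings. Each term of $(X\otimes Y)^\circ T_\pi$ is a summand of a sum of Bott--Samelson bimodules, whose words consist of a word in $\fk S_{2k}\times\fk S_{2l}$ followed by at most $kl$ letters. The permutation braid of a subword has at most $kl$ mixed crossings. So \eqref{eq:thin} is acyclic by $(*)$.
\end{proof}

\begin{lem}\label{lem:absorb}
The natural maps $(P_k\otimes\one)mP_N\to QmP_N\leftarrow Qm$ are equivalences.
\end{lem}
\begin{proof}
Let $m^-=\beta_2^{-1}(\spl\otimes\spl)$. The complexes $\beta_2$ and $\beta_2^{-1}$ share the term $W_d$ in degree $0$. Any other term, composed with $\spl\otimes\spl$, ends with a web $(k+r,k-r)\to(k,k)$ on the first two strands for some $r>0$, by associativity of splits. Such a web is killed by $P_k$, so $Qm\simeq Qm^-$. Sliding both splits past a crossing of $(N,N)$ gives $m^-\beta\doteq\beta_1\beta_3m$. Since $N=k+l$, we obtain $Qm\sigma\doteq Q\sigma_1\sigma_3m\simeq Qm$. By Lemma~\ref{lem:projector}(ii), the second map is an equivalence.

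For the first map, write $\approx$ for equivalence up to a shift in $q$ after composition with $P_N$. By Lemma~\ref{lem:projector}(iii), only the term $W_0$ survives in a crossing with a strand labeled $N$. So a crossing of $(N,l)$ satisfies $\beta^{-1}\approx t^{-2l}\beta$, and a crossing of $(N,N)$ satisfies $\beta\approx t^N\one$. In the diagram $\beta_2^{-1}\beta_3^{-1}\beta_1\beta_2(\spl\otimes\spl)$, the two branches of the first split run parallel. Slide that split to the end, switch the negative crossing, and slide the other split to the end. This gives
\[
\beta_2^{-1}\beta_3^{-1}\beta_1\beta_2(\spl\otimes\spl)\approx t^{N-2l}(\spl\otimes\spl),\qquad\text{that is,}\qquad \sigma_1m\approx\sigma_3m .
\]
So $V=(P_k\otimes\one)mP_N$ satisfies $\sigma_3V\doteq V$, and Lemma~\ref{lem:projector}(ii) applies again.
\end{proof}

Suppose that $D_k$ and $D_l$ are free abelian groups. Since $\End(Qm)\simeq\Hom(m,Qm)$, Lemma~\ref{lem:mackey} gives a ring isomorphism $D_k\otimes D_l\cong H^*\End(Qm)$. By Lemma~\ref{lem:absorb}, the ring $D_N$ also acts on $Qm$. This defines a ring homomorphism
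\[
\Delta\colon D_N\to D_k\otimes D_l .
\]
Let $e_a\in D_N$ be the $a$th elementary symmetric polynomial in the variables of the first strand. It equals that of the second strand, since dots slide past crossings. Dot migration gives $\Delta(e_a)=\sum_i e_i\otimes e_{a-i}$.

\begin{prop}\label{prop:polynomial}
For every $N\ge0$, the ring $D_N$ is a polynomial ring $\Z[e_1,\ldots,e_N,u_1,\ldots,u_N]$, where each $u_i$ is homogeneous of $t$-degree $-2$.
\end{prop}
\begin{proof}
We have $D_0=\Z$, and we induct on $N$, taking $(k,l)=(1,N-1)$. On strands labeled $(1,1)$, consider Hogancamp's complex \cite{Hog}
\[
t^{-3}q^4\,\one\longrightarrow t^{-2}q^3\,W_1\xrightarrow{\;x_1-x_1'\;}t^{-1}q\,W_1\longrightarrow\one .
\]
It kills $W_1$, and it is the cone of a map $t^{-2}q^4\sigma^{-1}\to\sigma$. Let $K$ be its composite with the cone $K_1$ of the dot $x_1$ on the first strand. Then
\[
K=\Cone\big(t^{-2}q^4K_1\sigma^{-1}\to K_1\sigma\big),\qquad KP_1\simeq K .
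\]
Since $\Hom(\one,\sigma^{-1})$ is acyclic and $\Hom(\one,\sigma)\simeq\Z[x_1]$, we have $\Hom(\one,K)\simeq\Z$. We compute $C=\Hom(m,(K\otimes\one)mP_N)$ in two ways.

First, Lemmas~\ref{lem:absorb} and \ref{lem:mackey} give
\[
C\simeq\Hom(m,(K\otimes P_{N-1})m)\simeq\Hom(\one,K)\otimes\Hom(\one,P_{N-1}).
\]
So $H^*C=D_{N-1}$. The ring $D_N$ acts through the homomorphism $\epsilon\colon D_N\to D_{N-1}$ obtained from $\Delta$ and the augmentation of $D_1$. Note that $\epsilon(e_a)=e_a$ for $a<N$.

Second, we use Markov moves, as in \cite{Hog,EH}. Let $*$ denote the right adjoint. We have
\[
\beta_3m\doteq(\one\otimes\spl\otimes\one)m_1,\qquad\text{where}\quad m_1=(\one\otimes\beta)(\spl\otimes\one)\colon(N,N)\to(1,N,l).
\]
For a complex $X$ on $(1,1)$, the invertible complex $\beta_3$ commutes with $X\otimes\one$. Therefore
\[
m^*(X\otimes\one)m\doteq m_1^*(\Tr(X)\otimes\one)m_1,\qquad \Tr(X)=(\one\otimes\spl^*)(X\otimes\one)(\one\otimes\spl).
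\]
The Gaussian elimination for the first Reidemeister move reduces $\Tr(\sigma^{\pm1})$ to two terms. One is a $q$-shift of $\one$ in degree $0$, and the other has a label $N+1$ and so is killed by $P_N$. For $X=K_1\sigma^{\pm1}$ the remaining crossings cancel, and we are left with $\spl^*\Cone(x_1)\spl$ on the first strand. This is the cone of $x$ on $\Z[e_1,\ldots,e_N][x]/(x^N-e_1x^{N-1}+\cdots\pm e_N)$, which reduces to the cone of $e_N$. Thus
\[
C\doteq\Cone(\psi\colon C_1\to C_1),\qquad C_1=\Cone\big(e_N\colon\Hom(\one,P_N)\to\Hom(\one,P_N)\big),
\]
for a homogeneous map $\psi$ of $t$-degree $-2$. All the maps and equivalences involved commute with the action of $D_N$ on cohomology.

Now $H^*C$ is even. By the long exact sequence, $\psi$ is surjective on the odd part of $H^*C_1$ and injective on the even part. Since $\psi$ lowers the $t$-degree and $C_1$ is bounded above, the odd part vanishes. The same argument applies to $e_N$, because in each $t$-degree the $q$-degrees of $D_N$ are bounded below, by Lemma~\ref{lem:projector}(i). So $D_N$ is even, $e_N$ is a nonzerodivisor, and $H^*C_1=D_N/(e_N)$. On this cyclic module, $\psi$ is multiplication by an element $u_N$ of $t$-degree $-2$. Hence $e_N,u_N$ is a regular sequence, and $H^*C$ is the cyclic module $D_N/(e_N,u_N)$. Comparing the two computations shows that $\epsilon$ is surjective with kernel $(e_N,u_N)$. Therefore $D_N$ is freely generated by $e_N$, $u_N$ and lifts of the generators of $D_{N-1}$.
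\end{proof}

\begin{prop}\label{prop:link}
There is an isomorphism of $R$-algebras $H^*\cl K\cong S$ that respects the link bidegree.
\end{prop}
\begin{proof}
In $\sl(N)$ foams, strands labeled $N$ are invertible, and $\spl$ is a cup that exhibits the $l$-strand as dual to the $k$-strand \cite{QR}. So $\Gamma m$ is a pair of cups, and bending identifies the algebra $\cl K$ with $\End(\Gamma((P_k\otimes\one)m))$. Since $\Gamma P_N\simeq\one$, Lemma~\ref{lem:absorb} identifies this algebra with $\End(\Gamma(Qm))$. Thus $\Gamma$ gives a ring homomorphism
\begin{equation}\label{eq:ringmap}
D_k\otimes D_l\to H^*\cl K .
\end{equation}
By Proposition~\ref{prop:polynomial}, its source is a polynomial ring over $A$ on $N$ generators of $t$-degree $-2$. It is $R$-linear by the formula for $\Delta(e_a)$.

Let $L=\Cone(u_1)\cdots\Cone(u_N)$ be the composite of the cones of the endomorphisms $u_i$ of $P_N$. Then $H^*\Hom(\one,L)=R$. Each $\Gamma u_i$ is zero for degree reasons, so $\one\to\Gamma L$ has a retraction. For complexes $Y$ on $(N,N)$, we obtain a natural map
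\[
\Hom(\one,YL)\to\Hom(\one,\Gamma Y).
\]
It is a quasi-isomorphism for $Y=\one$. Both sides are acyclic when $Y$ is a web with a label $N+1$. By Lemma~\ref{lem:projector}(iv), it is a quasi-isomorphism for every $Y$. Taking $Y=m^*Qm$ gives $\cl K\simeq\Hom(m,QmL)$, compatibly with \eqref{eq:ringmap}. In other words, $\cl K$ is obtained from $\End(Qm)$ by taking the cones of $\Delta(u_1),\ldots,\Delta(u_N)$ in succession.

By their $t$-degree, the $\Delta(u_i)$ are $A$-linear forms in the $N$ polynomial generators. So they give a presentation $A^N\to A^N\to H^{-2}\cl K\to0$. By Lemma~\ref{lem:projector}(i), we have $H^{-2}\cl K=H^{-2}\Hom(\one,\Gamma\sigma^3)$, which is part of the equivariant homology of the trefoil. Wang \cite[Propositions 1.3--1.5 and Section 5]{Wang22} computed this group, with its $A$-module structure. In our normalization it is
\[
q^4H^*\big(\mathrm B(\U(k-1)\times\U(1)\times\U(l-1))\big),
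\]
where the Chern root $x$ of $\U(1)$ is a common root of $f$ and $g$. This module is $M$. By Lemma~\ref{lem:regular}, the $\Delta(u_i)$ are a regular sequence. Hence \eqref{eq:ringmap} is surjective, with kernel generated by them, and $H^*\cl K\cong\Sym_A(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) consists of Propositions~\ref{prop:loop} and \ref{prop:link}. These propositions and Lemma~\ref{lem:regular} also verify the hypotheses of Theorem~\ref{thm:collapse} for $\cl K$ over $R$ and for $\cl L^{hG}$ over $C^*(\mathrm BG)$. That theorem and \eqref{eq:forget} give part (1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The ring $\KR_{1,2}(T(2,\infty);\F_2)$ is supported in $t$-degrees $\le0$. It is $\F_2[a]/(a^2)$ in degree $0$, zero in degree $-1$, and nonzero in degrees $-2$ and $-3$. If $\fk m$ is its augmentation ideal, then $\fk m/\fk m^2$ is nonzero in degrees $0$, $-2$ and $-3$. So the ring needs at least three generators. On the other hand, $\HH_*(LS^2;\F_2)\cong\F_2[a,\xi]/(a^2)$ \cite{Menichi} has two.

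The bracket on link homology has $t$-degree $-1$, and all classes have $t$-degree $\le0$. So the bracket with any element strictly lowers the top $t$-degree of a class, and has no nonzero eigenvalue. The Grassmannian is rationally formal, so $\HH_*(L\Gr;\Q)$ is the Hochschild cohomology of $H^*(\Gr;\Q)$ as a Gerstenhaber algebra \cite{FT}. There, the bracket with the Euler derivation has a nonzero eigenvalue on $H^2(\Gr;\Q)$.
\end{proof}

\appendix
\section{Products on Koszul homology}\label{sec:app}

This appendix proves the algebraic statement used for Theorem~\ref{thm:main}(1). An auxiliary grading, such as the $q$-grading, may be carried along throughout.

\begin{thm}\label{thm:collapse}
Let $\cl R$ be an augmented $\E_\infty$-algebra over $\Z$ whose cohomology $R$ is polynomial on finitely many even generators. Let $\cl E$ be an $\E_2$-algebra over $\cl R$ with no odd cohomology. Let $S=R[y_1,\ldots,y_n]/(\phi_1,\ldots,\phi_r)$, where the $y_i$ are even and the $\phi_i$ are a homogeneous regular sequence. Suppose that a map of graded $R$-algebras $S\to H^*\cl E$ induces an isomorphism on $\Tor^R(-,\Z)$. Then for every commutative ring $\Bbbk$,
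\[
H^*(\cl E\otimes_{\cl R}\Bbbk)\cong\Tor^R(S,\Bbbk)
\]
as $S$-modules. If $2$ is invertible in $\Bbbk$, the isomorphism can be chosen to be multiplicative.
\end{thm}

We show that the left side is the cohomology of a Clifford deformation of a Koszul complex, and then that commutativity makes the deformation invisible. The first step follows the analysis of products on regular quotients by Strickland \cite{Strickland} and Jeanneret--W\"uthrich \cite{JW}. We need the following known lemma; compare \cite{ABM,Horel}.

\begin{lem}\label{lem:cells}
If an $\E_2$-algebra $\cl E$ has no odd cohomology, then any graded ring map $\Z[y_1,\ldots,y_n]\to H^*\cl E$, with the $y_i$ even, is induced by a map of $\E_2$-algebras.
\end{lem}
\begin{proof}
Give $\Z[y]$ the additional grading by polynomial degree. As an augmented $\E_2$-algebra, it can be built by attaching cells one polynomial degree at a time. The cells in each degree are given by the derived indecomposables, which are the reduced twofold bar construction shifted by two \cite{Francis}. The cohomology of the twofold bar construction of $\Z[y]$ is a divided power algebra on even generators. So the cells can be taken to be even, and those of polynomial degree one are the $y_i$. Send these to the given classes. The obstruction to extending over each further cell lies in the odd cohomology of $\cl E$.
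\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Let $\cl P$ be the $\E_\infty$-algebra $\cl R\otimes\Z[y]$. Lemma~\ref{lem:cells} gives a map $\cl P\to\cl E$ of $\E_2$-algebras over $\cl R$. It makes $\cl E$ an associative algebra in the symmetric monoidal category of $\cl P$-modules. Base change along $\cl P\to\Bbbk[y]$ is symmetric monoidal, and it takes this algebra to $\cl A=\cl E\otimes_{\cl R}\Bbbk$.

\emph{The additive isomorphism.} Let $C_i$ be the cone of $\phi_i$ on $\cl P$. The unit of $\cl E$ extends to a map $\alpha_i\colon C_i\to\cl E$. For a word $I=(i_1,\ldots,i_p)$, let
\[
\alpha_I\colon C_{i_1}\otimes\cdots\otimes C_{i_p}\to\cl E
\]
be the product of these maps. By regularity, $C_1\otimes\cdots\otimes C_r$ has cohomology $S$, and $\alpha_{(1,\ldots,r)}$ induces the given map $S\to H^*\cl E$. By the hypothesis and the K\"unneth spectral sequence, this map becomes an equivalence after base change to $\Z[y]$, and hence to $\Bbbk[y]$. There its source is the Koszul complex
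\[
\Kos=\Bbbk[y]\otimes\Lambda[\xi_1,\ldots,\xi_r],\qquad d\xi_i=\bar\phi_i ,
\]
where $\bar\phi_i$ is the image of $\phi_i$. With its usual product $\mu$, this complex computes the algebra $\Tor^R(S,\Bbbk)$. This proves the first claim. From now on we assume that $2$ is invertible in $\Bbbk$.

\emph{The commutation relations.} The module $C_i\otimes C_j$ has a bottom cell, two odd cells and a top cell. Let $\partial_{ij}$ be the projection to the top cell, and let $\tau$ denote the symmetry of the tensor product. The maps $\alpha_{(i,j)}$ and $\alpha_{(j,i)}\tau$ agree on the bottom cell. Since $\cl E$ has no odd cohomology, their difference is $\partial_{ij}$ times a class in $H^*\cl E$. The image of this class in $H^*\cl A$ comes from $\Bbbk[y]$, by the hypothesis on $\Tor_0$. So after base change there are homogeneous elements $b_{ij}\in\Bbbk[y]$, for $i\ge j$, such that
\begin{equation}\label{eq:commute}
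\alpha_{(i,j)}=\alpha_{(j,i)}\tau+2b_{ij}\,\partial_{ij}
\end{equation}
in the derived category of $\Bbbk[y]$. Put $b_{ji}=b_{ij}$. If $\eta$ is the unit of $C_i$, then $1+\tau=(\eta\otimes1+1\otimes\eta)\mu$ on $C_i\otimes C_i$. So the case $i=j$ of \eqref{eq:commute} gives
\begin{equation}\label{eq:square}
\alpha_{(i,i)}=\alpha_i\mu+b_{ii}\,\partial_{ii}.
\end{equation}

\emph{The Clifford model.} Let $\iota_i=\partial/\partial\xi_i$. These odd derivations of $\Kos$ square to zero and anticommute with each other and with $d$. On $\Kos\otimes_{\Bbbk[y]}\Kos$, with the Koszul sign rule, define the chain automorphism
\[
T=\prod_{i,j}\big(1-b_{ij}\,\iota_i\otimes\iota_j\big).
\]
Its factors commute, and each $\iota_i\otimes\iota_j$ squares to zero. The product $\mu T$ is Chevalley's Clifford product. It is associative, it sends $\xi_i\otimes\xi_j$ to $\xi_i\xi_j+b_{ij}$, and the increasing monomials in the $\xi_i$ formed with it are a basis. Define maps $\alpha'_I$ into $(\Kos,\mu T)$ from the inclusions $C_i\subset\Kos$, in the same way as the $\alpha_I$. They also satisfy \eqref{eq:commute} and \eqref{eq:square}. Let
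\[
\Psi=\alpha_{(1,\ldots,r)}\circ\big(\alpha'_{(1,\ldots,r)}\big)^{-1}\colon\Kos\to\cl A .
\]
Composing with units shows that $\Psi\alpha'_I=\alpha_I$ for every strictly increasing word $I$. Relations \eqref{eq:commute} and \eqref{eq:square}, applied to adjacent letters, extend this to all words, by induction on length and then on the number of inversions. The word $(1,\ldots,r,1,\ldots,r)$ shows that $\Psi$ is multiplicative up to homotopy. So $H^*\cl A$ is $H=H^*\Kos$ with the product $\mu T$, where $T$ now acts on $H\otimes_{\Bbbk[y]}H$.

\emph{Removing the twist.} The ring $H^*\cl A$ is graded commutative, because $\cl A$ is an $\E_2$-algebra. We have $\tau(\iota_i\otimes\iota_j)\tau=-\iota_j\otimes\iota_i$ and $b_{ij}=b_{ji}$, so $\tau T\tau=T^{-1}$. Since $\mu\tau=\mu$, commutativity says that $\mu T=\mu T^{-1}$ on $H\otimes_{\Bbbk[y]}H$. Equivalently,
\[
\mu\,(T-1)(T+1)=0 .
\]
The operator $T-1$ is nilpotent and $2$ is invertible, so $T+1$ is invertible. Therefore $\mu T=\mu$ on cohomology, and $\Psi$ induces an isomorphism of algebras $\Tor^R(S,\Bbbk)\cong H^*\cl A$.
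\end{proof}

\end{document}
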